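\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\newcommand{\e}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{A\!\!}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Convergence Proof for the Forward Propagation Algorithm for Nonlinear Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The forward propagation algorithm tunes the parameters of a stochastic differential equation (SDE), while the SDE is being simulated, so as to fit statistics of its stationary distribution. Wang and Sirignano \cite{WS} proved that, for nonlinear dissipative SDEs, the gradient of the objective tends to zero almost surely along the algorithm. Their proof rests on two degenerate Poisson equations and a cycle of stopping times. We give a short proof that uses neither. Comparing the algorithm with a copy whose parameter is frozen gives two inequalities between expectations. The first shows that the squared gradient is integrable against the learning rate. The second shows that the cube of the gradient norm has finite total variation. The argument proves the whole theorem, and it needs only Lipschitz first derivatives and the Robbins--Monro conditions on the learning rate.
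\end{abstract}

\section{Introduction}

Calibrating a diffusion often means finding a parameter under which it has prescribed long-run statistics. For $\theta\in\R^\ell$, let $\pi_\theta$ be the stationary distribution of the $\R^d$-valued diffusion
\begin{equation}\label{sde}
dX_t^{\theta,x}=\mu(X_t^{\theta,x},\theta)\,dt+\sigma(X_t^{\theta,x},\theta)\,dW_t,\qquad X_0^{\theta,x}=x.
\end{equation}
Given a statistic $f:\R^d\to\R$ and a target $\beta\in\R$, the function to be minimized is
\begin{equation}\label{objective}
J(\theta)=\Big(\int f\,d\pi_\theta-\beta\Big)^2 .
\end{equation}
The forward propagation algorithm of Wang and Sirignano \cite{WSlinear, WS} is the system\footnote{We regard $\nabla f$ as a row and $\nabla J$ as a column. The subscripts $x$ and $\theta$ denote partial derivatives. The process $\tilde X_t$ is a $d\times\ell$ matrix, and its equation is read column by column.}
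\begin{equation}\label{algorithm}
\begin{aligned}
\frac{d\theta_t}{dt}&=-2\alpha_t\big(f(\bar X_t)-\beta\big)\big(\nabla f(X_t)\tilde X_t\big)^\top,\\
dX_t&=\mu(X_t,\theta_t)\,dt+\sigma(X_t,\theta_t)\,dW_t,\\
d\tilde X_t&=\big(\mu_x(X_t,\theta_t)\tilde X_t+\mu_\theta(X_t,\theta_t)\big)dt+\big(\sigma_x(X_t,\theta_t)\tilde X_t+\sigma_\theta(X_t,\theta_t)\big)dW_t,\\
d\bar X_t&=\mu(\bar X_t,\theta_t)\,dt+\sigma(\bar X_t,\theta_t)\,d\bar W_t .
\end{aligned}
\end{equation}
Here $(W,\bar W)$ is a standard $2d$-dimensional Brownian motion for a filtration $(\F_t)$, and the learning rate $\alpha_t\ge0$ is deterministic. Throughout the paper we write
\begin{equation}\label{notation}
\begin{gathered}
Z_t=(X_t,\tilde X_t,\bar X_t),\qquad G(x,\tilde x,\bar x)=2\big(f(\bar x)-\beta\big)\big(\nabla f(x)\tilde x\big)^\top,\\
G_t=G(Z_t),\qquad g_t=\nabla J(\theta_t),\qquad \xi_t=G_t-g_t .
\end{gathered}
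\end{equation}
The parameter then follows a gradient flow perturbed by the fluctuation $\xi_t$:
\begin{equation}\label{decomposition}
\frac{d\theta_t}{dt}=-\alpha_tG_t=-\alpha_tg_t-\alpha_t\xi_t .
\end{equation}

The main theorem of \cite{WS} says that $g_t\to0$ almost surely if \eqref{sde} is dissipative. The difficulty is that $\xi_t$ is biased, is correlated in time, and is generated by dynamics that depend on $\theta_t$. The proof in \cite{WS} controls the time integral of $\alpha_t\xi_t$ path by path. We show that it is enough to estimate two expectations at each fixed time, namely $\e\langle g_t,\xi_t\rangle$ and $\e[|g_t|^2|G_t|]$.

\subsection{Contributions of this Paper}

We give a self-contained proof of the main theorem of \cite{WS}. It\^o's formula is applied once, in Lemma \ref{basic}. That lemma yields the moment bounds, the stability of $G_t$ under a change of the parameter path, and the formula for $\nabla J$. Two further steps complete the argument.
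\begin{itemize}
\item To study $\xi_t$, we freeze the parameter at an earlier time $u$. We do this for every $u$ in a window $[s,t]$, chosen so that the movement of the parameter across the window matches the mixing error. This takes the place of the Poisson equations.
\item To obtain almost sure convergence, we show that $|g_t|^3$ has finite expected total variation. This takes the place of the pathwise fluctuation bounds and the cycle of stopping times.
\end{itemize}
The proof therefore needs no estimates on higher derivatives of the flow or of the semigroup, no maximal inequality, no Borel--Cantelli argument and no martingale convergence theorem. It also uses fewer hypotheses (Remark \ref{comparison}) and gives the additional bound \eqref{integrated}.

\subsection{Literature Review}

The algorithm was introduced in \cite{WSlinear}, where convergence was proved for Ornstein--Uhlenbeck dynamics. The closest work is \cite{WS}, which contains the only earlier proof of the nonlinear case that we know. Both papers follow Sirignano and Spiliopoulos \cite{SS}, who combined Poisson equations with the cycle argument of Bertsekas and Tsitsiklis \cite{BT}. A recent account of related continuous-time online methods is given in \cite{SKP}.

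Our tools have well-known origins. Lemmas \ref{basic} and \ref{stability} are standard synchronous coupling estimates, and versions of them appear in \cite{RSX, WS}. Freezing the slow variable goes back to Khasminskii \cite{K}. Conditioning on the state one mixing time in the past is common in stochastic approximation with Markov noise \cite{BRS, SY}, and it is combined with a frozen auxiliary chain in \cite{ZXL}. In its usual form this device loses a factor $\log(1/\alpha_t)$; see \cite[Section 4]{CM}. We cannot afford that loss, because \cite{WS} allows the rate $\alpha_t=(t+2)^{-1/2}/\log(t+2)$, for which $\int_0^\infty\alpha_t^2\log(1/\alpha_t)\,dt=\infty$. We avoid it by conditioning at every time in the window. The resulting bound \eqref{mixing} is of the mixingale type studied by McLeish \cite{M}.

For stochastic gradient descent with martingale difference noise, Orabona \cite{O} and Li and Milzarek \cite{LM} simplified the argument of \cite{BT} by first proving a discrete analogue of \eqref{integrated}. We proceed in the same order. The idea of differentiating a cube comes from G.~Tao's variant of Barb\u{a}lat's lemma \cite{T}; see also \cite{FW}. There the function is deterministic and has a bounded derivative. Here the inequality \eqref{second} substitutes for that boundedness.

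\subsection{Organization of Paper}

Section \ref{results} states the theorem and compares its hypotheses with those of \cite{WS}. Section \ref{proof} contains the proof.

\section{Main Results}\label{results}

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|Y\|_p=(\e|Y|^p)^{1/p}$. Our hypotheses are as follows.

\begin{assumption}\label{dissipative}
(Dissipativity) There are $K,\lambda>0$ such that, for all $x,x'\in\R^d$ and $\theta,\theta'\in\R^\ell$,
\begin{gather*}
|\mu(x,\theta)-\mu(x',\theta')|+|\sigma(x,\theta)-\sigma(x',\theta')|\le K\big(|x-x'|+|\theta-\theta'|\big),\\
\langle\mu(x,\theta)-\mu(x',\theta),\,x-x'\rangle+\tfrac72|\sigma(x,\theta)-\sigma(x',\theta)|^2\le-\lambda|x-x'|^2,\\
|\mu(0,\theta)|\le K,\qquad|\sigma(0,\theta)|\le K .
\end{gather*}
\end{assumption}

\begin{assumption}\label{smooth}
(Coefficients) The first derivatives of $\mu$ and $\sigma$ exist and are Lipschitz in $(x,\theta)$.
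\end{assumption}

\begin{assumption}\label{statistic}
(Statistic) The gradient $\nabla f$ exists, and it is bounded and Lipschitz.
\end{assumption}

\begin{assumption}\label{rate}
(Learning rate) $\int_0^\infty\alpha_t\,dt=\infty$ and $\int_0^\infty\alpha_t^2\,dt<\infty$.
\end{assumption}

\begin{remark}\label{comparison}
These hypotheses follow from those of \cite{WS}.
\begin{itemize}
\item A\ref{dissipative} is their first assumption. A\ref{statistic} and A\ref{rate} are contained in their fourth and fifth.
\item For A\ref{smooth}, their second assumption says that $\mu_x$ and $\mu_\theta$ are Lipschitz in $x$, uniformly in $\theta$. Hence $\theta\mapsto\mu(x+y,\theta)-\mu(x,\theta)$ is $C|y|$-Lipschitz, and letting $y\to0$ shows that $\mu_x$ is Lipschitz in $\theta$. Their third assumption bounds $\nabla_\theta^2\mu$, so $\mu_\theta$ is Lipschitz in $\theta$ too. The same holds for $\sigma$.
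\end{itemize}
\end{remark}

\begin{remark}\label{setting}
Two standard facts make the problem well posed. First, under A\ref{dissipative} the SDE \eqref{sde} has a unique stationary distribution $\pi_\theta$, and $\int|x|\,\pi_\theta(dx)<\infty$ \cite[Theorem 4.3.9]{PR}. Second, \eqref{algorithm} has a unique global strong solution. Indeed, its coefficients are locally Lipschitz, and those of $Z$ grow at most linearly in $Z$, uniformly in $\theta$. So $Z$ does not explode, and then neither does $\theta$. We take $(\theta_0,Z_0)$ to be deterministic. The almost sure statement below extends to $\F_0$-measurable initial values by conditioning on them.
\end{remark}

\begin{theorem}\label{main}
Suppose that A\ref{dissipative}--A\ref{rate} hold. Then $J$ is continuously differentiable, and the solution of \eqref{algorithm} satisfies
\begin{equation}\label{convergence}
\lim_{t\to\infty}|\nabla J(\theta_t)|=0\qquad\text{almost surely}.
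\end{equation}
Moreover,
\begin{equation}\label{integrated}
\int_0^\infty\alpha_t\,\e|\nabla J(\theta_t)|^2\,dt<\infty .
\end{equation}
\end{theorem}

As in \cite{WS}, the theorem is stated for one statistic. If $J$ and $G$ are finite sums of terms of the form \eqref{objective} and \eqref{notation}, then Lemma \ref{stability} and Proposition \ref{gradient} apply term by term, and the rest of the proof is unchanged.

\section{Proof}\label{proof}

Set $c=\lambda/4$. The letter $C$ denotes constants that may depend on $\mu,\sigma,f,\beta$ and $Z_0$, but not on any time variable or parameter value. To treat drift and diffusion together, let $b=(\mu,\sigma)\in\R^{d\times(1+d)}$ and $B_t=(t,W_t)$, so that \eqref{sde} reads $dX=b(X,\theta)\,dB$.

Call a matrix $(m,S)\in\R^{d\times(1+d)}$ \emph{dissipative at} $y\in\R^d$ if
\[
\langle m,y\rangle+\tfrac72|S|^2\le-\lambda|y|^2\qquad\text{and}\qquad|S|\le K|y| .
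\]
For all $x$ and $\theta$, both
\[
b(x+y,\theta)-b(x,\theta)\qquad\text{and}\qquad b_x(x,\theta)y
\]
are dissipative at $y$. For the first matrix this is A\ref{dissipative}. For the second, apply the first case to $ry$, divide the two inequalities by $r^2$ and $r$, and let $r\downarrow0$.

\begin{lemma}[Dissipative estimate]\label{basic}
Let $2\le p\le8$. Let $Y$ be an $\R^d$-valued It\^o process on $[s,t]$ with $dY_u=(D_u+R_u)\,dB_u$, where $D_u$ is dissipative at $Y_u$. Then
\[
\|Y_t\|_p\le e^{-2c(t-s)}\|Y_s\|_p+C\sup_{s\le u\le t}\|R_u\|_p .
\]
The same holds with $\bar W$ in place of $W$.
\end{lemma}

\begin{proof}
Write $D=(m,S)$. By It\^o's formula, the bound $\frac{p-1}2\le\frac72$ and Young's inequality, the drift of $|Y|^p$ is at most
\begin{align*}
p|Y|^{p-2}\Big(\langle m,Y\rangle+|R||Y|+\tfrac{p-1}{2}\big(|S|+|R|\big)^2\Big)
&\le p|Y|^{p-2}\Big(-\lambda|Y|^2+(1+7K)|R||Y|+\tfrac72|R|^2\Big)\\
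&\le-2pc\,|Y|^p+C|R|^p .
\end{align*}
So $e^{2pcu}|Y_u|^p$ has drift at most $Ce^{2pcu}|R_u|^p$. Localization and Fatou's lemma give
\[
\e|Y_t|^p\le e^{-2pc(t-s)}\,\e|Y_s|^p+C\int_s^te^{-2pc(t-u)}\,\e|R_u|^p\,du .
\]
Now take $p$-th roots.
\end{proof}

Let $\vartheta$ be a continuous adapted $\R^\ell$-valued process on $[s,\infty)$. By a \emph{trajectory driven by} $\vartheta$ we mean a solution on $[s,\infty)$ of the last three equations of \eqref{algorithm}, with $\vartheta_t$ in place of $\theta_t$. All trajectories use the same Brownian motions. In the next lemma only, $Z=(X,\tilde X,\bar X)$ stands for an arbitrary trajectory.

\begin{lemma}[Moments and stability]\label{stability}
Let $Z$ and $Z'$ be trajectories on $[s,\infty)$ driven by $\vartheta$ and $\vartheta'$, with $\|Z_s\|_8,\|Z'_s\|_8\le M$. Then, for $t\ge s$ and with $C$ depending also on $M$,
\begin{gather}
\|Z_t\|_8+\|G(Z_t)\|_4\le C,\label{moments}\\
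\|G(Z_t)-G(Z'_t)\|_2\le C\delta,\qquad\text{where}\quad\delta=e^{-c(t-s)}+\sup_{s\le u\le t}\|\vartheta_u-\vartheta'_u\|_4 .\label{stable}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma \ref{basic} with $p=8$ to $X$ and $\bar X$, taking $R=b(0,\vartheta)$, and to each column of $\tilde X$, taking $R=b_\theta(X,\vartheta)$. These remainders are bounded by A\ref{dissipative}. Since $|G(z)|\le C(1+|z|)^2$, we obtain \eqref{moments}.

Write $\Delta$ for the difference between an unprimed quantity and its primed counterpart, and let $r=(s+t)/2$. For $\Delta X$, take $D=b(X,\vartheta)-b(X',\vartheta)$, so that $|R|\le K|\Delta\vartheta|$. Treat $\Delta\bar X$ in the same way. Lemma \ref{basic} on $[s,u]$ with $p=4$ gives
\[
\|\Delta X_u\|_4+\|\Delta\bar X_u\|_4\le C\delta,\qquad r\le u\le t .
\]
For each column of $\Delta\tilde X$, take $D=b_x(X,\vartheta)\Delta\tilde X$. By A\ref{smooth}, the remainder $R=(\Delta b_x)\tilde X'+\Delta b_\theta$ satisfies
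\[
|R|\le C\big(|\Delta X|+|\Delta\vartheta|\big)\big(1+|\tilde X'|\big).
\]
Since $\frac14+\frac18=\frac38$, H\"older's inequality gives $\|R_u\|_{8/3}\le C\delta$ for $r\le u\le t$. Lemma \ref{basic} on $[r,t]$ with $p=8/3$, together with \eqref{moments}, then gives $\|\Delta\tilde X_t\|_{8/3}\le C\delta$. Finally, put $V=1+|Z_t|+|Z'_t|$. By A\ref{statistic},
\[
|G(Z_t)-G(Z'_t)|\le CV^2\big(|\Delta X_t|+|\Delta\bar X_t|\big)+CV|\Delta\tilde X_t| .
\]
As $\|V\|_8\le C$ and $\frac14+\frac14=\frac18+\frac38=\frac12$, H\"older's inequality yields \eqref{stable}.
\end{proof}

We next show that $G$ is an asymptotically unbiased estimate of the gradient when the parameter is fixed. For $\theta\in\R^\ell$, let $Z^\theta=(X^\theta,\tilde X^\theta,\bar X^\theta)$ be the trajectory driven by the constant $\theta$ with $Z_0^\theta=0$.

\begin{proposition}[The gradient]\label{gradient}
The function $J$ is bounded and differentiable, $\nabla J$ is bounded and Lipschitz, and
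\begin{equation}\label{bias}
|\e G(Z_t^\theta)-\nabla J(\theta)|\le Ce^{-ct},\qquad t\ge0,\ \theta\in\R^\ell .
\end{equation}
\end{proposition}

\begin{proof}
Let $H_t(\theta)=\e G(Z_t^\theta)$ and $F_t(\theta)=\e f(X_t^\theta)-\beta$. Both are uniformly bounded by \eqref{moments}. Compare $Z^\theta$ on $[s,\infty)$ with the trajectory that starts from $0$ at time $s$ and is driven by a constant $\theta'$. At time $s+t$ the latter has the law of $Z_t^{\theta'}$, so \eqref{stable} gives
\[
|H_{s+t}(\theta)-H_t(\theta')|\le C\big(e^{-ct}+|\theta-\theta'|\big),\qquad s,t\ge0 .
\]
Hence $H_t$ converges to a bounded Lipschitz function $H$, and $|H_t-H|\le Ce^{-ct}$.

Lemma \ref{basic} with $R=0$ gives $\|X_t^{\theta,x}-X_t^\theta\|_2\le e^{-2ct}|x|$, and so $|\e f(X_t^{\theta,x})-\e f(X_t^\theta)|\le Ce^{-2ct}|x|$. Integrating against $\pi_\theta(dx)$ shows that $\e f(X_t^\theta)\to\int f\,d\pi_\theta$. Thus $F_t(\theta)^2\to J(\theta)$, and $J$ is bounded.

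It remains to prove that $\nabla J=H$. Fix $\theta,h\in\R^\ell$ and put $U=X^{\theta+h}-X^\theta$. Lemma \ref{basic} with $|R|\le K|h|$ gives $\|U_t\|_4\le C|h|$. The process $Y=U-\tilde X^\theta h$ starts from $0$ and has the form required in Lemma \ref{basic}, with $D=b_x(X^\theta,\theta)Y$ and
\[
R=b(X^\theta+U,\theta+h)-b(X^\theta,\theta)-b_x(X^\theta,\theta)U-b_\theta(X^\theta,\theta)h .
\]
By A\ref{smooth} we have $|R|\le C(|U|^2+|h|^2)$, and therefore $\|Y_t\|_2\le C|h|^2$. By A\ref{statistic},
\[
\big|F_t(\theta+h)-F_t(\theta)-\e[\nabla f(X_t^\theta)\tilde X_t^\theta]\,h\big|\le C\,\e\big[|Y_t|+|U_t|^2\big]\le C|h|^2 ,
\]
and also $|F_t(\theta+h)-F_t(\theta)|\le C|h|$. The process $\bar X^\theta$ has the law of $X^\theta$ and is independent of $(X^\theta,\tilde X^\theta)$, so $H_t(\theta)=2F_t(\theta)\,\e[\nabla f(X_t^\theta)\tilde X_t^\theta]^\top$. It follows that
\[
\big|F_t(\theta+h)^2-F_t(\theta)^2-\langle H_t(\theta),h\rangle\big|\le C|h|^2 .
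\]
Letting $t\to\infty$ gives $|J(\theta+h)-J(\theta)-\langle H(\theta),h\rangle|\le C|h|^2$, as required.
\end{proof}

We return to the algorithm and the notation \eqref{notation}. The process $Z$ is a trajectory driven by $(\theta_t)$, so \eqref{moments} gives $\|Z_t\|_8+\|G_t\|_4\le C$ for all $t$. By Proposition \ref{gradient}, the process $g$ is bounded and locally absolutely continuous, with
\begin{equation}\label{speed}
|\dot g_t|\le C\alpha_t|G_t|\qquad\text{for almost every }t .
\end{equation}
We take $\dot g_t$ to be the left derivative where it exists and $0$ elsewhere, so that $\dot g_t$ is $\F_t$-measurable. Fix $t_0$ with $\int_0^{t_0}\alpha_u\,du\ge1$, and define the smoothed learning rate
\[
\varepsilon_t=\int_0^te^{-c(t-u)}\alpha_u\,du .
\]

\begin{lemma}[Fluctuation bounds]\label{fluctuation}
For all $t\ge t_0$,
\begin{align}
|\e\langle g_t,\xi_t\rangle|&\le\tfrac12\,\e|g_t|^2+C\varepsilon_t,\label{first}\\
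\e\big[|g_t|^2|G_t|\big]&\le C\,\e|g_t|^2+C\varepsilon_t .\label{second}
\end{align}
\end{lemma}

\begin{proof}
\emph{The window.} Fix $t\ge t_0$. The continuous function $s\mapsto\int_s^t\alpha_v\,dv-e^{-c(t-s)}$ is nonnegative at $0$ and negative at $t$. So there is a deterministic $s\in[0,t)$ with
\[
\int_s^t\alpha_v\,dv=e^{-c(t-s)}=:a .
\]
For every $u\in[s,t]$ we have $\int_u^t\alpha_v\,dv\le a\le e^{-c(t-u)}$. Since $\|G_v\|_4\le C$ and $\nabla J$ is Lipschitz, this gives
\begin{equation}\label{movement}
\sup_{u\le v\le t}\|\theta_v-\theta_u\|_4+\|g_t-g_u\|_4\le Ce^{-c(t-u)},\qquad s\le u\le t .
\end{equation}
We also record that
\begin{equation}\label{window}
a^2=\int_s^ta\,\alpha_u\,du\le\varepsilon_t\qquad\text{and}\qquad\|g_s\|_2\le\|g_t\|_2+Ca .
\end{equation}

\emph{Freezing the parameter.} For $u\in[s,t]$, let $\hat Z^u$ be the trajectory that starts from $0$ at time $u$ and is driven by the constant path $\theta_u$. Put $\hat G^u=G(\hat Z^u_t)$ and $\e_u=\e[\,\cdot\mid\F_u]$. The variable $\theta_u$ is $\F_u$-measurable, and the Brownian increments after time $u$ are independent of $\F_u$. Given $\F_u$, the variable $\hat Z^u_t$ therefore has the law of $Z^\theta_{t-u}$ with $\theta=\theta_u$. Hence
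\begin{equation}\label{frozen}
\e_u|\hat G^u|^2\le C,\qquad|\e_u\hat G^u-g_u|\le Ce^{-c(t-u)},\qquad\|G_t-\hat G^u\|_2\le Ce^{-c(t-u)} .
\end{equation}
The first bound comes from \eqref{moments}, the second from \eqref{bias}, and the third from \eqref{stable} on $[u,t]$ and \eqref{movement}. Writing $\xi_t=(G_t-\hat G^u)+(\hat G^u-g_u)+(g_u-g_t)$, we conclude from \eqref{movement} and \eqref{frozen} that
\begin{equation}\label{mixing}
\|\e_u\xi_t\|_2\le Ce^{-c(t-u)},\qquad s\le u\le t .
\end{equation}

\emph{Proof of \eqref{first}.} Write $g_t=g_s+\int_s^t\dot g_u\,du$. We have $\|\xi_t\|_2\le C$ and, by \eqref{speed}, $\|\dot g_u\|_2\le C\alpha_u$ for almost every $u$. Fubini's theorem and the tower property thus give
\[
\e\langle g_t,\xi_t\rangle=\e\langle g_s,\e_s\xi_t\rangle+\int_s^t\e\langle\dot g_u,\e_u\xi_t\rangle\,du .
\]
By the Cauchy--Schwarz inequality, \eqref{mixing} and \eqref{window},
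\[
|\e\langle g_t,\xi_t\rangle|\le Ca\|g_s\|_2+C\int_s^t\alpha_ue^{-c(t-u)}\,du\le C\sqrt{\varepsilon_t}\,\|g_t\|_2+C\varepsilon_t .
\]
Young's inequality now gives \eqref{first}.

\emph{Proof of \eqref{second}.} We have
\[
|g_t||G_t|\le|g_t-g_s||G_t|+|g_s||G_t-\hat G^s|+|g_s||\hat G^s| .
\]
In $L^2$, the first term is at most $\|g_t-g_s\|_4\|G_t\|_4\le Ca$. The second is at most $Ca$, by \eqref{frozen} and the boundedness of $g$. The third is at most $C\|g_s\|_2$, because $\e_s|\hat G^s|^2\le C$. By the Cauchy--Schwarz inequality and \eqref{window},
\[
\e\big[|g_t|^2|G_t|\big]\le C\|g_t\|_2\big(\|g_t\|_2+a\big)\le C\,\e|g_t|^2+C\varepsilon_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{gradient} shows that $J$ is continuously differentiable. By the Cauchy--Schwarz inequality and A\ref{rate},
\begin{equation}\label{summable}
\int_0^\infty\alpha_t\varepsilon_t\,dt=\int_0^\infty e^{-cr}\int_0^\infty\alpha_u\alpha_{u+r}\,du\,dr\le\frac1c\int_0^\infty\alpha_u^2\,du<\infty .
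\end{equation}
By \eqref{decomposition}, $\frac{d}{dt}J(\theta_t)=-\alpha_t|g_t|^2-\alpha_t\langle g_t,\xi_t\rangle$ for almost every $t$. Integrate over $[t_0,T]$ and take expectations. Since $J\ge0$, the bound \eqref{first} gives
\[
\frac12\int_{t_0}^T\alpha_t\,\e|g_t|^2\,dt\le\e J(\theta_{t_0})+C\int_0^\infty\alpha_t\varepsilon_t\,dt .
\]
The right side is finite and does not depend on $T$. As $g$ is bounded, this proves \eqref{integrated}.

Combining \eqref{speed}, \eqref{second}, \eqref{integrated} and \eqref{summable}, we get
\[
\e\int_{t_0}^\infty\Big|\frac{d}{dt}|g_t|^3\Big|\,dt\le C\int_{t_0}^\infty\alpha_t\,\e\big[|g_t|^2|G_t|\big]\,dt\le C\int_{t_0}^\infty\alpha_t\big(\e|g_t|^2+\varepsilon_t\big)\,dt<\infty .
\]
So, almost surely, $|g_t|^3$ has finite total variation on $[t_0,\infty)$, and $|g_t|$ has a limit as $t\to\infty$. By \eqref{integrated}, $\int_0^\infty\alpha_t|g_t|^2\,dt$ is almost surely finite, while $\int_0^\infty\alpha_t\,dt=\infty$. The limit is therefore $0$, which is \eqref{convergence}.
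\end{proof}

\end{document}
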